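# Demand-Private Coded Caching by a Secret Change of Basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider coded caching with $N$ files and $K$ users, where no user may learn anything about the requests of the others. Gurjarpadhye, Ravi, Kamath, Dey and Karamchandani proved that privacy costs at most a factor of 3 in rate when $K<N$, and at most a factor of 8 when $N\le K$. We give a short, self-contained proof that yields the factor 3 in both cases. We first show that a linear code satisfying two rank conditions becomes private after a secret change of basis. We then apply this to one explicit code and compare its rate with an elementary lower bound. The proof uses no virtual users and no earlier gap result. Finally, we obtain by the same method a short proof of their exact memory-rate trade-off for two users.

## I. Introduction

Maddah-Ali and Niesen [1], [2] showed that a server can greatly shorten its broadcast by coding across the requests of users with caches. For uncoded placement, the best rate was determined in [3]. For general placement, lower bounds match the achievable rates within factors of 4 [4], 2.315 [5] and 2.00884 [6]. The trade-off for two users is known exactly [1], [7].

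In these schemes, a user needs the other users' demands in order to decode. The works [8], [9] hid the demands by placing the $K$ users among $NK$ virtual ones. Building on [11], Gurjarpadhye et al. [10] proved that the private and non-private optimal rates are within a constant factor in every regime [10, Theorem 5]. Their proof uses three schemes, the delivery of [3], the lower bound of [4], and a factor-2 gap for non-private caching. They also determined the private trade-off for two users [10, Theorem 6], using two more schemes and a code from [7].

The privacy-key scheme of [12] avoids virtual users and resists collusion. However, its rate with empty caches is $N$, so it is not within a constant factor of the non-private optimum when $N\gg K$. Schemes based on private information retrieval appear in [13]. The closest recent work is that of Lu et al. [14], who allow several requests per user. They obtain a factor of 6 using virtual users and an extension of the converse in [6]. They also settle the two-user case using three schemes with random Cauchy precoding.

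In this paper, we prove Theorems 5 and 6 of [10] from first principles. Privacy is established once, for a whole class of linear codes. After that, each construction only requires a check of linear independence.

### A. Contributions and organization of the paper

1. We give a rank criterion under which a linear code can be made private (Theorem 1). Secret permutations with privately conveyed positions are used in [10], and random precoding in [8], [14]. Uniformly random invertible matrices are used for private information retrieval in [15]. Our observation is that, once files, caches and broadcast all undergo such a change of basis, a user's decoding instructions reveal only two ranks.

2. We apply the criterion to a code on the $K$ real users (Theorem 2). Its multicast sums and main choice of subfile sizes come from [2]. Its masks come from Scheme C of [10], where they are used with $NK$ virtual users.

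3. We prove the order optimality theorem of [10], with the constants 4 and 8 reduced to 3 and, for $N>2$, a larger range of exact optimality (Theorem 3). The lower bound starts from the telescoping inequality of [5], [6]. Choosing the demands greedily makes symmetrization unnecessary.

4. We recover the exact trade-off for two users (Theorem 4). No MDS codes are needed. In the converse, one extremal choice replaces the cyclic averaging of [10].

Section II describes the model, Section III states the results, and Section IV contains the proofs.

### B. Notations

We write $[n]=\{1,\dots,n\}$. Vectors and matrices of bits are over $\mathbb F_2$. The case $N=1$ is trivial, so we assume $N\ge2$. Throughout,
$$m=\min\{N,K\},\qquad L=NK-K+1,\qquad M_0=N\Big(1-\frac{N-1}{L}\Big).$$

## II. Problem formulation and definitions

We use the model of [10]. A server holds independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$, and randomness independent of them. User $k$ stores a function $Z_k$ of the files and the randomness, of at most $MF$ bits.

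The demands $D_1,\dots,D_K$ are uniform on $[N]$ and independent of each other, of the files and of the randomness. For the demand vector $d$, the server broadcasts a message $X_d$ of at most $RF$ bits.

**Non-private scheme:** No randomness is used, and user $k$ recovers $W_{d_k}$ from $(Z_k,X_d,d)$.

**Private scheme:** User $k$ recovers $W_{d_k}$ from $(Z_k,X_d,d_k)$, and
$$I\big((D_j)_{j\ne k};\,Z_k,X_D,D_k\big)=0 .$$
Equivalently, *the distribution of $(Z_k,X_d)$ depends on $d$ only through $d_k$.*

In either model, a pair $(M,R)$ is *achievable* if it is a limit of pairs attained by schemes. Thus keys and headers of $o(F)$ bits are free, as in [10]. For $M\in[0,N]$, let $R^*(M)$ and $R^{*p}(M)$ be the least achievable rates without and with privacy.

Fixing the randomness of a private scheme shows that $R^*\le R^{*p}$. Both functions are convex, because running two schemes independently on disjoint parts of the files preserves decodability and privacy.

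## III. Results

### A. From linear codes to private schemes

An $(f,c,r)$ *linear code* acts on independent uniform files $w_1,\dots,w_N\in\mathbb F_2^f$. It consists of caches $z_k\in\mathbb F_2^c$ and broadcasts $x_d\in\mathbb F_2^r$, all linear functions of the files, together with matrices $P_{k,d},Q_{k,d}$ such that
$$w_{d_k}=P_{k,d}\,z_k+Q_{k,d}\,x_d\qquad\text{for all }k,d. \tag{1}$$

**Definition 1.** A linear code is *balanced* if there is a number $e$ such that, for all $k$ and $d$,

- **(B1)** the pair $(z_k,x_d)$ is uniform on $\mathbb F_2^{c+r}$;
- **(B2)** $I(x_d;w_{d_k})=e$.

**Theorem 1.** *If a balanced $(f,c,r)$ linear code exists, then $(c/f,\,r/f)$ is achievable with privacy.*

**Example 1.** Let $N=K=2$ and $w_n=(\alpha_n,\beta_n)$. In the code of [1], user 1 stores $\alpha_1,\alpha_2$ and user 2 stores $\beta_1,\beta_2$. The demand $(i,j)$ is served by $\beta_i+\alpha_j$. This bit is a function of the requested file if $i=j$, and is independent of it otherwise, so (B2) fails.

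Now add a third bit $\gamma_n$ to each file and store it at both users. The broadcast $\beta_i+\alpha_j+\gamma_1+\gamma_2$ is always independent of each single file. The code is balanced, and it gives the private pair $(4/3,1/3)$.

### B. The masked scheme

Masking every multicast sum as in Example 1 gives parts 2 and 3 of the next theorem.

**Theorem 2.** *The following pairs are achievable with privacy:*

1. *$(0,m)$ and $(N,0)$;*
2. *$\Big(M,\ \big(\tfrac NM-1\big)\big(1-(1-\tfrac MN)^K\big)\Big)$ for $1\le M\le N$;*
3. *$(M_0,\ 1-M_0/N)$.*

### C. Tightness of the achievable memory-rate pairs

Theorem 5 of [10] bounds $R^{*p}$ and also two explicit curves, which we recall. The curve $R^{\rm A}$ is the lower convex envelope of the points
$$\left(\frac{Nj}{L},\ \frac{\binom L{j+1}-\binom{L-N}{j+1}}{\binom Lj}\right),\qquad j=0,\dots,L. \tag{2}$$
Put $V=NK$. The curve $R^{\rm BC}$ is the lower convex envelope of $(0,m)$, $(N,0)$ and the points
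$$\left(\frac{N\sum_{s=t}^{V-1}\binom{V-1}{s-1}\rho^{V-s-1}}{\sum_{s=t}^{V-1}\binom Vs\rho^{V-s-1}},\ \ \frac{\sum_{s=t+1}^{V}\big[\binom Vs-\binom{V-K}s\big]\rho^{V-s}}{\sum_{s=t}^{V-1}\binom Vs\rho^{V-s-1}}\right) \tag{3}$$
for $t\in[V-1]$ and real $\rho$ with $1\le\rho\le N-1$.

**Theorem 3.**

1. *Let $g$ be $R^{*p}$, or $R^{\rm BC}$, or (when $N\le K$) $R^{\rm A}$. Then*
$$g(M)\le\begin{cases}3R^*(M)&\text{if }M<N/2,\\ 2R^*(M)&\text{if }M\ge N/2.\end{cases}$$
*In particular, these bounds also hold with $R^{*p}$ in place of $R^*$.*

2. *If $M\ge M_0$, then $R^{*p}(M)=R^*(M)=1-M/N$.*

This implies all the ratio bounds of [10, Theorem 5], whose constants are $4,8,2$ for $N\le K$ and $3,2$ for $K<N$. It also implies the exact optimality stated there for $M\ge N(1-1/L)$, since $M_0\le N(1-1/L)$.

**Remark 1.** Here $R^{\rm A}$ and $R^{\rm BC}$ are simply the functions defined above. The achievability of (2) and (3) is a separate matter [10, Theorems 2 and 4], which we neither use nor reprove. Our bound on $R^{*p}$ comes from Theorem 2. As with Schemes B and C of [10], we make no claim about colluding users.

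### D. Exact trade-off for $N\ge K=2$

**Theorem 4** ([10, Theorem 6]). *Let $K=2$. A pair $(M,R)$ of nonnegative numbers is achievable with privacy if and only if*
$$M+NR\ge N,\qquad 3M+(N+1)R\ge 2N+1, \tag{4}$$
*and*
$$2M+R\ge2\ \ \text{if }N=2,\qquad\quad 3M+NR\ge2N\ \ \text{if }N>2. \tag{5}$$

## IV. Proofs

### A. Proof of Theorem 1

Let $F=f\ell$, and regard each file as an $f\times\ell$ matrix. The server draws independent uniform invertible matrices $A,B,C$ of orders $c,r,f$, and independent uniform keys $S_1,\dots,S_K$ of $f(c+r)$ bits each. It applies the linear code column by column to $C^{-1}W_1,\dots,C^{-1}W_N$. Denote the resulting caches and broadcasts by $\mathbf z_k$ and $\mathbf x_d$.

**Caching:** User $k$ stores $A^{-1}\mathbf z_k$ and $S_k$.

**Delivery:** The server sends $B^{-1}\mathbf x_d$ and the headers $G_j+S_j$ for $j\in[K]$, where
$$G_j=(CP_{j,d}A,\ CQ_{j,d}B).$$
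The lengths of the keys and headers do not depend on $\ell$. Hence the memory-rate pair tends to $(c/f,r/f)$ as $\ell\to\infty$.

**Decoding:** User $k$ removes her key to obtain $G_k$. By (1),
$$W_{d_k}=(CP_{k,d}A)(A^{-1}\mathbf z_k)+(CQ_{k,d}B)(B^{-1}\mathbf x_d).$$

**Proof of privacy:** Fix $k$ and $d$, and write $P=P_{k,d}$ and $Q=Q_{k,d}$. The pair $(Z_k,X_d)$ is a fixed function of $G_k$ and
$$\big(A^{-1}\mathbf z_k,\ B^{-1}\mathbf x_d,\ S_k,\ (G_j+S_j)_{j\ne k}\big). \tag{6}$$
Given $(A,B,C)$, the tuple (6) is uniform, by (B1) and the independence of the keys. It is therefore uniform and independent of $G_k$. It remains to show that the distribution of $G_k$ depends on $d$ only through $d_k$.

The variable $G_k$ is uniform on the orbit of $(P,Q)$ under the maps $(P,Q)\mapsto(CPA,CQB)$. By (1), the column spaces of $P$ and $Q$ together span $\mathbb F_2^f$. Such a pair of subspaces is determined up to a change of basis by the two dimensions, as one sees by extending a basis of their intersection to a basis of each. Moreover, two matrices with the same size and column space differ by an invertible right factor.

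So the orbit is determined by the ranks of $P$ and $Q$. By (1), (B1) and (B2),
$$\operatorname{rank}P=H(w_{d_k}\mid x_d)=f-e,\qquad \operatorname{rank}Q=H(w_{d_k}\mid z_k).$$
Neither rank depends on the other users' demands. ∎

### B. Proof of Theorem 2

The pair $(N,0)$ is trivial. For $(0,m)$, take one-bit files and empty caches, and let $x_d$ list $m$ distinct files that include all the requested ones. This code is balanced with $e=1$.

For the other pairs, let $a_0,\dots,a_K$ be nonnegative integers, not all zero, such that
$$a_{s-1}\le(N-1)a_s\qquad\text{for }s\in[K]. \tag{7}$$

**Caching:** Split each file $w_n$ into subfiles $w_{n,\mathcal S}$ of $a_{|\mathcal S|}$ bits, one for each label $\mathcal S\subseteq[K]$. User $k$ stores all subfiles whose label contains $k$.

**Delivery:** For each nonempty $\mathcal S\subseteq[K]$, the broadcast $x_d$ contains
$$y_{\mathcal S}=\mu_{\mathcal S}+\sum_{j\in\mathcal S}w_{d_j,\mathcal S\setminus\{j\}}.$$
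The mask $\mu_{\mathcal S}$ consists of the first $a_{|\mathcal S|-1}$ bits of $(w_{n,\mathcal S}+w_{N,\mathcal S})_{n<N}$. There are enough bits by (7).

**Decoding:** If $k\in\mathcal S$, then user $k$ knows every term of $y_{\mathcal S}$ except $w_{d_k,\mathcal S\setminus\{k\}}$. In this way she obtains all her missing subfiles.

**The code is balanced:** Order the labels by increasing size. The subfiles with label $\mathcal S$ enter $y_{\mathcal S}$ only through its mask, and they enter no earlier symbol. The mask is uniform even when one of these $N$ subfiles is given. Hence:

> $(*)$ The symbol $y_{\mathcal S}$ is uniform given $w_{d_k}$ and the earlier symbols. If $k\notin\mathcal S$, it remains uniform when $z_k$ is also given.

The first statement gives (B2) with $e=0$.

For (B1), note that $z_k$ is uniform. Given $z_k$, the symbols $y_{\mathcal S}$ with $k\in\mathcal S$ are the missing subfiles of $w_{d_k}$ shifted by known vectors. So they are jointly uniform, and knowing them amounts to knowing $w_{d_k}$. Given all of this, the remaining symbols are jointly uniform by the second statement of $(*)$.

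Theorem 1 now applies, with
$$f=\sum_{s=0}^K\binom Ks a_s,\qquad c=N\sum_{s=1}^K\binom{K-1}{s-1}a_s,\qquad r=\sum_{s=1}^K\binom Ks a_{s-1}.$$

For part 2, it suffices to treat rational $M$. Put $p=M/N$ and $q=1-p$, and take $a_s$ proportional to $p^sq^{K-s}$. Condition (7) holds because $M\ge1$ gives $q\le(N-1)p$. The binomial theorem yields $c/f=M$ and $r/f=(q/p)(1-q^K)$.

For part 3, take $a_{K-1}=N-1$, $a_K=1$ and all other $a_s=0$. Then $f=L$, $c=N(L-N+1)$ and $r=N-1$. ∎

### C. Proof of Theorem 3

In this subsection and the next, entropies are measured in units of $F$ bits. We begin with the lower bound.

**Lemma 1.** *We have $R^*(M)\ge1-M/N$ for all $M$, and*
$$3R^*(M)\ge\min\{m,\ N/M-1\}\qquad\text{for }1\le M\le N.$$

*Proof.* Given a non-private scheme, choose distinct demands $d_1,\dots,d_m$ in turn. At step $k$, put
$$Y_k=(Z_1,W_{d_1},\dots,Z_{k-1},W_{d_{k-1}},Z_k),$$
and let $d_k$ maximize $u_k=H(W_{d_k}\mid Y_k)$ among the $N-k+1$ unused files. Complete $d$ arbitrarily.

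Since $X_d$ and $Y_k$ determine $W_{d_k}$, we have $H(X_d\mid Y_k)=u_k+H(X_d\mid Y_k,W_{d_k})$. For $k<m$, the last term is at least $H(X_d\mid Y_{k+1})$. Telescoping gives
$$R\ge u_1+\dots+u_m.$$
The chain rule gives $H(Y_k)\le kM+\sum_{j<k}u_j$. By the choice of $d_k$,
$$N\le H(Y_k)+(N-k+1)u_k\le kM+Nu_k+\sum_{j<k}(u_j-u_k).$$

Fix $s\in[m]$ and add these inequalities for $k\le s$. The sum $\sum_{j<k\le s}(u_j-u_k)$ is linear on $[0,1]^s$, so it is largest at a vector of zeros and ones. There it is at most the number of ones times the number of zeros, hence at most $\lfloor s^2/4\rfloor$. Thus every achievable pair satisfies
$$sN\le\binom{s+1}2M+NR+\Big\lfloor\frac{s^2}4\Big\rfloor. \tag{8}$$
Taking $s=1$ proves the first claim.

For the second claim, we choose $s$ by a factorization like the one used for large $N$ in [6]. Put $b_s=\lfloor3s/2\rfloor$. Checking even and odd $s$ shows that
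$$b_s+b_{s+1}=3s+1,\qquad b_sb_{s+1}=3\binom{s+1}2+3\Big\lfloor\frac{s^2}4\Big\rfloor.$$
Let $y=N/M$. Since $M\ge1$, we may multiply the last term of (8) by $M$, and we get
$$3R\ \ge\ b_s+b_{s+1}-1-\frac{b_sb_{s+1}}y\ =\ y-1+\frac{(y-b_s)(b_{s+1}-y)}y .$$
Take the largest $s\in[m]$ with $b_s\le y$, which exists because $b_1=1$. If $y\le b_{s+1}$, the right-hand expression is at least $y-1$. Otherwise $s=m$, and the middle expression is at least $b_{m+1}-1\ge m$. ∎

**1) Proof of Part 1.** We show that the bounds hold for every convex function $g$ on $[0,N]$ satisfying
$$g(0)\le m,\qquad g(N)=0,\qquad g(M)\le\frac NM-1\quad\text{for }1\le M\le\frac N2. \tag{9}$$
By convexity, $g(M)\le m(1-M/N)$ for all $M$. We apply Lemma 1 in three ranges.

- If $1\le M\le N/2$, then $g(M)\le\min\{m,N/M-1\}\le3R^*(M)$.
- If $M\ge N/2$, then $g(N/2)\le1$ and convexity give $g(M)\le2(1-M/N)\le2R^*(M)$.
- If $M<1$, then the convexity of $R^*$ and $R^*(N)=0$ give
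$$3R^*(M)\ge\frac{N-M}{N-1}\,3R^*(1)\ge(N-M)\frac{\min\{m,N-1\}}{N-1}\ge(N-M)\frac mN\ge g(M).$$

By Theorem 2, the function $R^{*p}$ satisfies (9). This proves the bounds on the optimal private rate.

For the two explicit curves, the conditions in (9) at $0$ and $N$ are immediate. To check the third, let $1\le M\le N/2$, $p=M/N$ and $q=1-p$, so that $N/M-1=q/p$.

*The curve $R^{\rm A}$.* Average the points (2) with the weights $\binom Lj p^jq^{L-j}$. The memory is $M$, and the rate is at most $\sum_j\binom L{j+1}p^jq^{L-j}\le q/p$.

*The curve $R^{\rm BC}$.* In (3), take $t=1$ and $\rho=q/p$, which lies between $1$ and $N-1$. Multiplying the numerators and denominators by $p^{V-1}q$ turns this point into
$$\frac1{1-p^V-q^V}\left(N(p-p^V),\ \ \frac qp(1-q^K)-Kq^V\right).$$
Average it with $(N,0)$ and $(0,m)$, using the weights $1-p^V-q^V$, $p^V$ and $q^V$, respectively. The memory is $M$, and the rate is at most $q/p$ because $m\le K$.

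**2) Proof of Part 2.** By Theorem 2 and convexity, $R^{*p}(M)\le1-M/N$ for $M\ge M_0$. By Lemma 1, $1-M/N\le R^*(M)\le R^{*p}(M)$. ∎

### D. Proof of Converse for Theorem 4

Write $X_{ij}$ for the broadcast when user 1 requests file $i$ and user 2 requests file $j$. Relabel the users and files so that
$$u:=H(W_1\mid Z_1)=\max_{k,n}H(W_n\mid Z_k).$$
Then $N\le M+Nu$. Since $Z_1$ and $X_{1n}$ determine $W_1$,
$$H(X_{1n}\mid Z_1,W_1)\le R-u\qquad\text{for all }n. \tag{10}$$
In particular, $R\ge u\ge1-M/N$, which is the first inequality in (4).

The bounds (5) are known from [1], [7] and do not require privacy. We derive them in the manner of [6]. Both users satisfy $H(Z_k\mid W_1)\le M+u-1$, and $Z_2$ and $X_{1n}$ determine $W_n$. So (10) gives
$$N-1\le H(Z_1,Z_2,X_{12},\dots,X_{1N}\mid W_1)\le2(M+u-1)+(N-1)(R-u).$$
That is, $2M+(N-1)R\ge N+1+(N-3)u$. Now (5) follows from $u\le1$ if $N=2$, and from $u\ge1-M/N$ if $N>2$.

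Privacy is used only in the remaining inequality. The pairs $(Z_2,X_{11})$ and $(Z_2,X_{21})$ have the same distribution, and user 2 computes $W_1$ from them by the same function. Therefore
$$H(X_{11}\mid W_1)=H(X_{21}\mid W_1)\ge H(W_2\mid Z_1,W_1)\ge N-M-(N-1)u.$$
The first inequality holds because $Z_1$ and $X_{21}$ determine $W_2$. The second holds because $Z_1$ and the files other than $W_2$ have joint entropy at most $M+(N-1)u$. It follows that
$$H(Z_2\mid X_{11},W_1)=H(Z_2,X_{11})-1-H(X_{11}\mid W_1)\le2M+R-N-1+(N-1)u. \tag{11}$$
Finally, $Z_2,X_{11},\dots,X_{1N}$ determine all the files. By (10) and (11),
$$\begin{aligned}
N&\le H(Z_1,W_1)+\sum_{n=1}^NH(X_{1n}\mid Z_1,W_1)+H(Z_2\mid X_{11},W_1)\\
&\le(M+u)+N(R-u)+2M+R-N-1+(N-1)u\\
&=3M+(N+1)R-N-1 .
\end{aligned}$$
This is the second inequality in (4). ∎

### E. Proof of Achievability for Theorem 4

By convexity, it suffices to achieve the four corner points of the region. Theorem 2 gives $(0,2)$, $(N,0)$ and
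$$\Big(M_0,\,1-\frac{M_0}N\Big)=\Big(\frac{N^2}{2N-1},\,\frac{N-1}{2N-1}\Big).$$
For the fourth corner, we give a balanced code on three-bit files $w_n=(\alpha_n,\beta_n,\gamma_n)$. In the table, $j\ne i$. For the demand $(i,i)$, any fixed $j\neq i$ may be used.

| | $N>2$: corner $(N/3,1)$ | $N=2$: corner $(1/3,4/3)$ |
|---|---|---|
| $z_1$ | $\alpha_1,\dots,\alpha_N$ | $\alpha_1+\alpha_2$ |
| $z_2$ | $\beta_1,\dots,\beta_N$ | $\beta_1+\beta_2$ |
| $x_{(i,j)}$ | $\beta_i+\alpha_j,\ \gamma_i,\ \gamma_j$ | $\alpha_j,\ \beta_i,\ \gamma_i,\ \gamma_j$ |
| $x_{(i,i)}$ | $\beta_i+\alpha_j,\ \alpha_i+\beta_j,\ \gamma_i$ | $\alpha_j,\ \beta_j,\ \alpha_i+\beta_i,\ \gamma_i$ |

The first code is Scheme D of [10] with its randomization removed. After cancelling cached bits, each user sees three distinct uncached bits, including the two that she needs. This gives decodability and (B1). Given either user's requested file, the three-bit broadcast has two bits of entropy, so (B2) holds with $e=1$.

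The second code uses coded placement of the kind found in [1], [7]. Its four broadcast bits are independent, and they consist of two linear functions of each file. So (B2) holds with $e=2$. In every case, the cached bit supplies the missing third bit of the requested file. Hence the user decodes, and the cached bit is not in the span of the broadcast, which gives (B1).

Theorem 1 completes the proof. ∎
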